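\documentclass[11pt, leqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ed}{\mathcal{E}^\dag}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Bf}{\mathfrak{B}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}

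\title{A Short Proof of Semistable Reduction for Overconvergent
$F$-isocrystals over Laurent Series Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a shorter proof of Liu's semistable reduction theorems for
$\Ed_K$-valued and $K$-valued overconvergent $F$-isocrystals on
$k((t))$-varieties. The first follows from Kedlaya's theorem and one extension
criterion, tested at the generic points of the boundary. The second needs in
addition an induction on valuations, whose main step we reduce to a single
ordinary differential equation on a $p$-adic disc or annulus.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ with residue
field $k$ of characteristic $p>0$. Kedlaya's semistable reduction theorem
\cite{Ked07, Ked08, Ked09, Ked11} says that an overconvergent $F$-isocrystal on a
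smooth $k$-variety acquires logarithmic singularities with nilpotent residues
after an alteration.

Lazda and P\'al \cite{LP} embed a $k((t))$-variety $X$ in a $k[[t]]$-scheme $Y$ and
obtain two categories of overconvergent isocrystals on $(X,Y)$. The $\Ed_K$-valued
ones have a connection relative to the bounded Robba ring. The $K$-valued ones can
be differentiated in $t$ as well. Liu \cite[Theorems 6.7.3 and 7.4.7]{Liu} gives a
semistable reduction theorem for each. After an alteration which makes $(Y,Y-X)$
strictly semistable, an $\Ed_K$-valued $F$-isocrystal extends logarithmically over
the generic fiber and stays overconvergent along the closed fiber, and a
$K$-valued one extends logarithmically over all of $Y$. We prove both statements
for arbitrary $k$ (Theorems \ref{thm:A} and \ref{thm:B}). From \cite{Liu} we use
definitions only. Like that paper, we take the theorems of Kedlaya and de Jong as
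known.

The first theorem rests on descent of unipotence. This strategy is Liu's, who
credits Shiho with suggesting it. The underlying technique is due to Kedlaya
\cite[\S5]{Ked06}, \cite[\S3.4]{Ked07}: one approximates horizontal sections by
polynomials in the connection and applies a three circles inequality (see also
\cite{LP} and \cite[Proposition 2.7]{Shi10}). We choose the polynomials so that
they converge to the projector onto the whole generalized kernel of
$z\,\partial/\partial z$. This yields the logarithmic extension in one step, along
any boundary component and for both kinds of isocrystals. There is then no need
for partial dagger spaces, for abelian categories of log $\nabla$-modules and their
Ext groups, or for an induction on the rank.

The second theorem also requires control of the components of the closed fiber,
including the new ones that an alteration creates. In \cite[Theorem 7.4.6]{Liu} the
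alteration is built from the relative monodromy theorem of \cite{Ked22}, applied
near the generic points of a given closed fiber. We do not see how that argument
controls new components lying over the remaining points, and we do not use it.
Instead we work one valuation at a time, as in \cite{Ked08}, and view a valuation as
a point of a Berkovich curve, as in \cite{Ked11}. The closest earlier result is
Du's theorem \cite[Theorem 1.1]{Du} on modules defined near a divisor of a smooth
$k$-variety. Its proof, like Kedlaya's, uses the monodromy theorem for fake annuli
at monomial valuations and successive Artin--Schreier covers at the others.

We avoid both. Modulo $t^e$, the curve is also a curve over an algebraically closed
field of characteristic $0$, and there the isocrystal is an ordinary differential
equation. Jordan's theorem on finite linear groups shows that the equation becomes
unipotent on an \'etale cover (Theorem \ref{thm:ode}). We reduce this cover modulo
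$t^e$, and Frobenius shows that the one equation controls the monodromy (Lemma
\ref{lem:fiber}). At points of type 4, Diao, Moon and Yao \cite{DMY} have proved
Theorem \ref{thm:ode} without our hypothesis on nearby points, also by studying
modules that stay irreducible on every cover. The hypothesis allows a short proof
which covers type 3 as well. Jordan's theorem is used for related finiteness
statements in \cite[\S1.1]{Ked15}.

\subsection{Structure of this paper}
Section \ref{sec:setup} fixes local coordinates and lists the general theorems that
we quote. Section \ref{sec:ext} contains the extension criterion and the
$\Ed_K$-valued theorem. Section \ref{sec:ode} treats connections on $p$-adic curves
and can be read on its own. Section \ref{sec:arcs} compares monodromy along nearby
formal arcs. Section \ref{sec:K} proves the $K$-valued theorem.

\subsection{Notations and conventions}
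\begin{itemize}
\item $\V$ is the valuation ring of $K$ and $\varpi$ is a uniformizer. We fix an
isometric endomorphism $\sigma$ of $K$ lifting the $q$-th power map of $k$. We write
$\E_K$ for the Amice ring and $\Ed_K$ for the bounded Robba ring.
\item Varieties are integral, separated and of finite type. The generic and closed
fibers of a $k[[t]]$-scheme $Y$ are $Y_\eta$ and $Y_s$. For a strictly semistable pair
$(Y,Z)$, always with $Y_s\subseteq Z$, the associated log scheme is $Y^\sharp$. We
write $\Bf^\sharp$ for $\Spf\V[[t]]$ with the log structure given by $t$. Log
isocrystals are those of \cite[\S6.4]{Liu}.
\item A \emph{base extension} is a chain
$k[[t]]\subseteq k^{1/q^j}[[t^{1/q^j}]]\subseteq k'[[t']]$ whose second step is finite
and respects the coefficient fields. An \emph{alteration of $Y$ after base extension}
is a $k'[[t']]$-variety with an alteration onto the reduction of
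$Y\otimes k^{1/q^j}[[t^{1/q^j}]]$. Primes denote the corresponding objects over
$k'[[t']]$.
\item For a $\varpi$-adically complete $\V$-algebra $A$ we put $A_K=A\otimes_\V K$, and
$\{|f|\geq\lambda\}$ is a rational subset of $\Spa A_K$. Unless $\lambda$ has been fixed,
objects on this set are considered up to increasing $\lambda<1$.
\item A (log) $\nabla$-module is a vector bundle with an integrable (log) connection.
It is \emph{unipotent} if it is an iterated extension of trivial ones.
\end{itemize}

\section{Set up}\label{sec:setup}

\subsection{Charts and isocrystals}

\begin{definition}
A \emph{chart} is a domain $R$ with elements $z_1,\dots,z_n$, called coordinates, of
one of the following kinds.
\begin{enumerate}[(a)]
\item $R$ is \'etale over $k[[t]][z_1,\dots,z_n]/(t-z_1\cdots z_r)$, where $r\geq1$.
Such a chart is called \emph{semistable}.
\item $k$ is perfect and $R$ is a noetherian $k$-algebra with $p$-basis
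$z_1,\dots,z_n$.
\end{enumerate}
The \emph{boundary} is the zero locus of $g=z_1\cdots z_n$.
\end{definition}

Coordinates may be units, so every strictly semistable pair is covered by
semistable charts. A chart has a flat, noetherian, $\varpi$-adically complete lift $A$
over $\V$; for (b) see \cite[\S\S1.1--1.2]{BM}. The ring $A$ has commuting derivations
$\theta_i=z_i\,\partial/\partial z_i$ and a Frobenius lift $\sigma$ with
$\sigma(z_i)=z_i^q$. Its $z_i$-adic completion is $(A/z_i)[[z_i]]$, with the other
coordinates as constants.

\begin{definition}
An \emph{isocrystal} on $R$ is a $\nabla$-module $M$ on $\{|g|\geq\lambda\}$ such that,
for each $\rho<1$ and all $\lambda$ close enough to $1$, every section $v$ satisfies
\begin{equation}\label{eq:conv}
\Bigl\|\binom{\theta}{\nu}v\Bigr\|\,\rho^{|\nu|}\longrightarrow0
\qquad(|\nu|\to\infty).
\end{equation}
An \emph{$F$-isocrystal} has in addition an isomorphism $\sigma^*M\simeq M$.
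A \emph{relative isocrystal} on a semistable chart is defined in the same way with a
$\V[[t]]$-linear connection, that is, with the derivations $\theta_i-\theta_1$ for
$1<i\leq r$ and $\theta_i$ for $i>r$.
\end{definition}

Since $\binom{\theta}{\nu}=z^\nu\partial^\nu/\nu!$, condition \eqref{eq:conv} is the usual
overconvergence condition. Thus $K$-valued and $\Ed_K$-valued overconvergent
isocrystals are realized on a semistable chart by isocrystals and relative
isocrystals respectively \cite[Propositions 2.60, 2.68 and 5.13]{LP}. The
realizations are locally free because they are so on $\{|g|\geq1\}$, a smooth affinoid
over $\E_K$.

\begin{definition}
Let $M$ be an isocrystal or a relative isocrystal on $R$.
\begin{enumerate}[(i)]
\item Let $z=z_i$, with $i>r$ in the relative case. The ring $A/z$ is a product of
domains $B$, one for each component of $z=0$. We say that $M$ is \emph{unipotent along
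$z$} if each $B$, with its $\varpi$-adic norm, embeds isometrically in a complete field
$L$ such that $(M,\theta_i)$ becomes unipotent over the Robba ring of $L$ in the
variable $z$.
\item Let $h$ be the product of some of the coordinates, including $z_1,\dots,z_r$ in
the relative case. A \emph{log extension of $M$ away from $h$} is a log
$\nabla$-module on some $\{|h|\geq\mu\}$, $\mu<1$, which restricts to $M$ and has
nilpotent residues along the remaining coordinates.
\end{enumerate}
\end{definition}

\subsection{Results from the literature}

\begin{theorem}[{\cite[Theorem 6.5]{dJ}}]\label{thm:dJ}
Let $Y$ be a $k[[t]]$-variety and $Z\supseteq Y_s$ a proper closed subset. After base
extension there is a projective alteration $f:Y'\to Y$ such that
$(Y',f^{-1}(Z)_{\rm red})$ is a strictly semistable pair, open in a projective one.
\end{theorem}

When $k$ is imperfect, the finite extension of $k[[t]]$ given by \cite{dJ} may have to
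be enlarged to a base extension in our sense. Strict semistability is then restored
by blowing up in the closed fiber \cite{Har}; this involves only $z_1,\dots,z_r$.

\begin{theorem}[{\cite[Theorem 2.4.4]{Ked11}}]\label{thm:Ked}
Let $U$ be a smooth dense open subset of a variety $Y$ over a field $\ell$ of
characteristic $p$. Let $E$ be an overconvergent $F$-isocrystal on $(U,Y)$ with
discretely valued coefficient field. After replacing $\ell$ by some $\ell^{1/q^j}$,
there is an alteration $Y_1\to Y$ with $Y_1$ smooth, such that the preimage of $Y-U$ is
a strict normal crossings divisor and the pullback of $E$ extends to a locally free
convergent log isocrystal with nilpotent residues.
\end{theorem}

\begin{proposition}[{\cite[Proposition 3.6.9]{Ked07}}]\label{prop:disc}
A log $\nabla$-module with nilpotent residues on the open unit polydisc over a complete
field is unipotent if it satisfies \eqref{eq:conv} for all $\rho<1$ on every smaller
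closed polydisc.
\end{proposition}

\begin{theorem}[\cite{And, Ked04, Meb}]\label{thm:LMT}
Consider the Robba ring over a complete discretely valued field of mixed
characteristic with algebraically closed residue field $\kappa$. A $\nabla$-module with
Frobenius structure over this ring becomes unipotent over the Robba ring attached to
some finite separable extension of $\kappa((z))$.
\end{theorem}

The facts that we need about radii of convergence are stated in
\S\ref{subsec:radii}.

\section{Logarithmic extensions}\label{sec:ext}

\subsection{Descent of unipotence}
Let $z$ be a coordinate, $h$ a product of other coordinates and $B$ a factor of $A/z$.
Put $S_b=B\langle\varpi/h^b\rangle_K$ for integers $b\geq1$ and
$S_\infty=B\langle1/h\rangle_K$. Let $|\cdot|_b$ denote their $\varpi$-adic norms.

\begin{lemma}\label{lem:had}
For $a<b<\infty$ and $f\in S_a$ we have
$|f|_b\leq|\varpi|^{-1}\,|f|_\infty^{1-a/b}\,|f|_a^{a/b}$.
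\end{lemma}
\begin{proof}
We may assume $|f|_a=1$. The quotient of $B\langle T\rangle/(h^aT-\varpi)$ by $T$ is
$B/\varpi$, which embeds in $(B/\varpi)[1/h]$. By induction on $j$, the bound
$|f|_\infty\leq|\varpi|^j$ therefore implies that $T^j$ divides $f$ in this ring. Finally
$|T^j|_b\leq|\varpi|^{j-\lceil ja/b\rceil}$.
\end{proof}

The inequality applies coefficientwise to Laurent series in $z$, and hence to sections
of a direct summand of a free module. In particular, an identity over $S_a$ which
holds over $S_\infty$ holds over $S_b$.

\begin{proposition}\label{prop:ext}
Let $M$ be an isocrystal or a relative isocrystal on a chart.
\begin{enumerate}[(i)]
\item Every log extension of $M$ away from $h$ satisfies \eqref{eq:conv} on
$\{|h|\geq\mu\}$, for $\mu$ close to $1$ depending on $\rho$.
\item Morphisms extend uniquely to log extensions.
\item $M$ has a log extension away from $h$ if and only if it is unipotent along each
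of the remaining coordinates.
\end{enumerate}
\end{proposition}
\begin{proof}
We treat one coordinate $z$ at a time, passing from $\{|hz|\geq\lambda\}$ to
$\{|h|\geq\mu\}$, and write $\theta=z\,\partial/\partial z$. For $\mu=|\varpi|^{1/b}$ and
$\lambda/\mu\leq\alpha\leq\beta<1$, the space $\{|h|\geq\mu\}$ is covered by its part
$|z|\geq\alpha$, where $M$ is given, and by the relative discs $|z|\leq\beta$ over the rings
$S_b$.

The norm of a section on a relative disc is attained on $|z|=\beta$. This gives (i).
By Proposition \ref{prop:disc}, a log extension is then unipotent on the open unit
disc over $L$, which gives necessity in (iii). It also shows that a horizontal section
on an annulus extends over this disc. After embedding the extension in a free module,
the section therefore has no negative powers of $z$ over $L$, hence none over $S_b$ for
large $b$. Applying this to internal Hom gives (ii).

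Now let $M$ have rank $s$ and be unipotent along $z$. On an annulus $|z|\in J$ over $L$,
with $J$ a closed interval near $1$, each section is uniquely a sum $v=\sum_iz^iv_i$ with
$\theta^sv_i=0$. Put $\Pi v=v_0$. Fix $I=[\alpha,\beta]$ in the interior of $J$, and fix $a$
such that $M$ is defined on the annulus $J$ over $S_a$.

\emph{Step 1. For large $b$, the map $\Pi$ sends sections on $J$ over $S_a$ to sections on
$I$ over $S_b$.} Put
\[
Q_l(T)=\prod_{j=1}^l\Bigl(1-\frac{T^2}{j^2}\Bigr)=\pm\binom{T+l}{l}\binom{T-1}{l},
\qquad P_l=1-(1-Q_l^s)^s.
\]
Then $P_l\equiv1\bmod T^s$, and $P_l$ vanishes to order at least $s$ at the integers
$0<|i|\leq l$. For every integer $i$ the polynomial $P_l(i+T)$ is integer-valued, so it is a
$\mathbb{Z}$-linear combination of the $\binom{T}{m}$ with $m\leq2ls^2$. Its coefficients in
degrees $<s$ thus have norm at most $(2ls^2)^s$. From
\[
P_l(\theta)v-\Pi v=\sum_{|i|>l}z^iP_l(i+\theta)v_i
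\]
we see that $P_{l+1}(\theta)v-P_l(\theta)v$ has norm $O(\epsilon^l)$ on $I$ over $S_\infty$, for
some $\epsilon<1$. Over $S_a$ it has norm $O(c^l)$ for some $c$, because $\theta$ is bounded
and $|l!|^{-1}$ grows at most exponentially. The numbers $\epsilon$ and $c$ do not depend on
$v$. By Lemma \ref{lem:had}, the sequence $P_l(\theta)v$ converges over $S_b$ once
$\epsilon^{1-a/b}c^{a/b}<1$.

\emph{Step 2. Construction of the extension.} On $I$ over $S_\infty$ we have
$v=\sum_iz^i\Pi(z^{-i}v)$. Truncate these sums for a finite set of generators $v$. This
gives finitely many sections $m_j$ killed by $\theta^s$ which generate $M$ on $I$ over
$S_\infty$. The locus where they fail to generate is compact and misses $|h|=1$, so they
generate over $S_b$ for large $b$. We include their images under the powers of $\theta$, and
let $M_0$ be their $S_b$-span.

Choose generators $m_i^\vee$ of $M^\vee$ in the same way. They embed $M$ in a free module.
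The functions $m_i^\vee(m_j)$ are killed by $\theta^{2s}$, so they lie in $S_b$. The ring $\O$ of
the annulus $I$ is faithfully flat over $S_b$. It follows that $M=M_0\otimes_{S_b}\O$ and that
$M_0$ is projective. As $\theta$ is nilpotent on $M_0$, we get $M_0=\ker\theta^s$, so the other
derivations preserve $M_0$.

Glue $M$ to the pullback of $M_0$ to the relative disc. The new residue is $\theta|_{M_0}$,
which is nilpotent. The residues along the coordinates already treated remain
nilpotent by Lemma \ref{lem:had}.
\end{proof}

\subsection{Log isocrystals}

\begin{theorem}\label{thm:log}
Let $(Y,Z)$ be a strictly semistable pair and $E$ an overconvergent isocrystal on
$(Y-Z,Y)$. Fix a covering of $Y$ by semistable charts.
\begin{enumerate}[(i)]
\item If $E$ is $\Ed_K$-valued and unipotent along $z_{r+1},\dots,z_n$ in each chart, it
extends to a locally free overconvergent log isocrystal on
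$(Y_\eta^\sharp,Y^\sharp)/\Bf^\sharp$ with nilpotent residues.
\item If $E$ is $K$-valued and unipotent along all coordinates in each chart, it extends
to a locally free convergent log isocrystal on $Y^\sharp/\V$ with nilpotent residues.
\end{enumerate}
\end{theorem}
\begin{proof}
On a chart, let $N$ be the log extension away from $h=t$ in case (i), and away from $h=1$
in case (ii). We turn $N$ into a log isocrystal as in \cite[Theorem 6.4.1]{Ked07}. The log
tube of a log frame is the generic fiber of its exactification. By log smoothness, the
exactification locally maps to $\Spf A$, and we pull back $N$. Two such maps $f,f'$ satisfy
$f'^*z_i=u_if^*z_i$, with $u_i-1$ in an ideal of definition. We identify the two pullbacks by
\[
f'^*v\longmapsto\sum_\nu(u-1)^\nu f^*\Bigl(\binom{\theta}{\nu}v\Bigr),
\]
where in case (i) only $u_2,\dots,u_n$ and the relative derivations occur. On a
quasi-compact part of the tube we have $|u_i-1|\leq\rho$ for some $\rho<1$. By Proposition
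\ref{prop:ext}(i), the series converges there on $|h|\geq\mu$ for some $\mu<1$. The cocycle
condition is the formal identity $(uu')^\theta=u^\theta u'^\theta$.

This defines a log isocrystal extending $E$ on each chart. On an overlap, the
realizations of the two log isocrystals on one lift are log extensions of the same
module. Proposition \ref{prop:ext}(ii) glues them.
\end{proof}

\subsection{The $\Ed_K$-valued theorem}

\begin{theorem}\label{thm:A}
Let $X$ be a $k((t))$-variety, open in a $k[[t]]$-variety $Y$, and let $E$ be an
$\Ed_K$-valued overconvergent $F$-isocrystal on $(X,Y)$. After base extension there is a
projective alteration $f:Y'\to Y$ such that $(Y',f^{-1}(Y-X)_{\rm red})$ is a strictly
semistable pair and $f^*E$ extends to a locally free overconvergent log isocrystal on
$(Y'^\sharp_{\eta'},Y'^\sharp)/\Bf'^\sharp$ with nilpotent residues.
\end{theorem}
\begin{proof}
After base extension by a power of Frobenius, $X$ has a smooth dense open subset $U$.
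Apply Theorem \ref{thm:Ked} to the $\E_K$-valued $F$-isocrystal $\widehat E$ on $(U,Y_\eta)$
induced by $E$. By Nagata's theorem, the resulting $Y_1$ is the generic fiber of a variety
$Y_2$ proper over $Y$. Let $Y'$ be given by Theorem \ref{thm:dJ} for $Y_2$ and the preimage of
$Y-X$. It is quasi-projective and proper over $Y$, hence projective over $Y$.

Let $D$ be a boundary component of $Y'_{\eta'}$. Near the generic point of $D$, the preimage of
$Y_\eta-U$ equals $D$. So Kedlaya's extension pulls back there to a convergent log isocrystal
with nilpotent residue. The module over the Robba ring attached to $f^*E$ at $D$ depends
only on $\widehat E$, and it is unipotent by Proposition \ref{prop:disc}. Now apply Theorem
\ref{thm:log}(i).
\end{proof}

\section{Connections near points of type 3 and 4}\label{sec:ode}

In this section $\KK$ is a complete algebraically closed extension of $\mathbb{Q}_p$. We use
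the local structure of smooth Berkovich curves over an algebraically closed field
\cite[\S\S2.3, 3.4, 3.6]{Ber}. A point $x$ of type 1 or 4 has a basis of neighborhoods
consisting of discs, and a point of type 3 has one consisting of annuli. In types 3 and 4
the local ring $\O_x$ is a henselian field. Its finite extensions are the local rings at
points of the same type on \'etale covers. A $\nabla$-module is \emph{quasi-unipotent at $x$}
if it becomes unipotent over a finite extension of $\O_x$.

\subsection{Radii of convergence}\label{subsec:radii}
A $\nabla$-module on an annulus satisfies the \emph{Robba condition} if all its intrinsic
subsidiary radii equal $1$. It is then trivial on every disc $|z-\alpha|<|\alpha|$ in the annulus.

\begin{theorem}\label{thm:radii}
Let $M$ be a $\nabla$-module on a disc or an annulus over $\KK$.
\begin{enumerate}[(i)]
\item On a disc, let $s_i(y)$ be the supremum of the radii of the open subdiscs about a
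generic point for $y$ on which $M$ has $i$ independent horizontal sections. Each $s_i$ is
constant near every point of type 4 {\rm\cite[Theorem 4.5.15]{Ked15}}.
\item On an annulus, the logarithms of the intrinsic subsidiary radii at $|z|=\rho$ are
continuous piecewise affine functions of $\log\rho$ with rational slopes. The radii lie in
$|\KK^\times|$ whenever $\rho$ does {\rm\cite[Theorems 11.3.2, 10.6.2 and 10.7.1]{Ked10}}.
\item Suppose that on an open annulus these functions are affine, and each is either zero or
everywhere negative. Then $M=M_1\oplus M_2$, where $M_1$ satisfies the Robba condition and all
intrinsic radii of $M_2$ are $<1$ {\rm\cite[Theorem 12.4.2]{Ked10}}.
\item {\rm(Christol--Mebkhout)} If $M$ satisfies the Robba condition on an open annulus and is
unipotent on a smaller concentric open annulus, then it is unipotent
{\rm\cite[\S13.6]{Ked10}}.
\end{enumerate}
\end{theorem}

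\subsection{Quasi-unipotence passes to the limit}

\begin{hypothesis}\label{hyp:ode}
Let $x$ be a point of type 3 or 4 on a smooth curve over $\KK$, and $M$ a $\nabla$-module near
$x$. Let $\Sigma$ be a set of points of type 3, different from $x$, which lie on a segment ending
at $x$ and accumulate at $x$. Assume that $M$ is quasi-unipotent at every point of $\Sigma$.
\end{hypothesis}

The hypothesis is stable under tensor operations, subquotients and finite extension of $\O_x$.

\begin{lemma}\label{lem:sections}
Under Hypothesis \ref{hyp:ode}, $x$ has a connected neighborhood $U$ such that for all
$y\in\Sigma$ close to $x$, every horizontal section of $M\otimes\O_y$ extends to $U$.
\end{lemma}
\begin{proof}
Let $x$ be of type 4 and radius $\rho$. Choose a disc $U$ about $x$ on which each $s_i$ is
constant, and so small that each $s_i$ is either at most $\rho$ or larger than the radius of $U$.
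Let $j$ be the number of the latter. Evaluating the $s_i$ at a $\KK$-point gives $j$ independent
horizontal sections on $U$. A horizontal section at $y$ converges on the generic disc of $y$,
whose radius exceeds $\rho$. So these sections span a space of dimension at most $j$.

Let $x$ be of type 3. By Theorem \ref{thm:radii}(ii), the radii change slope only at elements
of $|\KK^\times|$. Hence (iii) applies on an open annulus $U$ about $x$. The summand $M_2$ has no
nonzero horizontal section at $y$, so we may assume $M=M_1$. Let $f$ be a finite map of annuli
near $y$, of degree $mp^a$ with $p\nmid m$, such that $f^*M$ is unipotent. It factors through the
cover $z^{1/m}$. It suffices to show that $M$ is unipotent on this Kummer cover of $U$, so we may
assume $m=1$.

The preimage under $f$ of a disc $\Delta=\{|z-\alpha|<|\alpha|\}$ is then a single disc, and $M$ is
trivial on $\Delta$. A nonzero horizontal section $v$ of $f^*M$ thus equals $f^*v_0$ over $\Delta$.
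Its trace is horizontal and restricts to $p^av_0\neq0$. By induction on the rank, $M$ is
unipotent near $y$. By (iv) it is unipotent on $U$.
\end{proof}

\begin{theorem}\label{thm:ode}
Under Hypothesis \ref{hyp:ode}, $M$ is quasi-unipotent at $x$.
\end{theorem}
\begin{proof}
Pass to a finite extension of $\O_x$ over which $M$ has maximal length. Each Jordan--H\"older
factor $N$ then stays irreducible over all finite extensions. We claim that its rank $n$ is $1$.

By Jordan's theorem there is an integer $m$ such that every finite subgroup of
$\mathrm{GL}_n(\KK)$ has an abelian subgroup of index dividing $m$. Choose $U$ and $y\in\Sigma$
such that Lemma \ref{lem:sections} holds for $\End N$ and $\End(\Sym^mN)$. By Schur's lemma at
$x$, the horizontal endomorphisms of $N\otimes\O_y$ are scalars. This module is trivialized by
a finite Galois extension of $\O_y$ together with $\log z$. So its differential Galois group $G$
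is a quotient of the product of a finite group and $\mathbb{G}_a$. The factor $\mathbb{G}_a$ is
central, hence acts by scalars, hence trivially. Thus $G$ is finite.

Let $v$ be an eigenvector of an abelian subgroup $H\subseteq G$ of index dividing $m$. The product
$\prod_{\gamma\in G/H}(\gamma v)^{m/[G:H]}$ spans a $G$-stable line in the $m$-th symmetric power.
An equivariant projector onto this line is a horizontal endomorphism of $\Sym^mN$ at $y$, and so
extends to $U$. Its image is a line subbundle stable under $\nabla$. Being a product of linear
factors is a Zariski closed condition. It holds for this line at $y$, hence on $U$.

So over a finite extension of $\O_x$ there is a product $P=\prod v_i^{a_i}$ of pairwise
nonproportional vectors of $N$ which divides $\partial P$, where $\partial=d/dz$. Unique
factorization in characteristic $0$ shows that $v_1$ divides $\partial v_1$. Thus $v_1$ spans a
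submodule, and $n=1$.

Near $x$, a module of rank one has a formal solution $z^a\exp(f)$ with $f$ analytic and $a\in\KK$,
where $a=0$ on a disc. The series $\exp(p^jf)$ converges for large $j$, so $\exp(f)$ is algebraic.
On an annulus, quasi-unipotence at $y$ forces $a\in\mathbb{Q}$. Hence each $N$ becomes trivial over
a finite extension of $\O_x$.
\end{proof}

\section{Monodromy along arcs}\label{sec:arcs}

\subsection{Arcs and unipotent charts}

\begin{hypothesis}\label{hyp:arcs}
Throughout this section $k$ is perfect, $R$ is a chart with lift $A$, and $M$ is an $F$-isocrystal
on $R$. We fix $b\geq2$ and $\lambda=|\varpi|^{1/b}$ so that the following hold. The module $M$ is
defined on $\{|g|\geq\lambda\}$, its Taylor series converge there for increments of norm at most
$|\varpi|$, and its Frobenius structure is defined on $\{|g|\geq\lambda^{1/q}\}$.
\end{hypothesis}

As the $z_i$ form a $p$-basis, a homomorphism from $R$ or $A$ lifts uniquely through a nilpotent
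thickening once the images of the $z_i$ are lifted. So if $T$ is a $\varpi$-adically complete
$\V$-algebra, any $k$-homomorphism $\phi:R\to T/\varpi$ lifts to $A$. We obtain a module $\phi^*M$ on
$\{|\phi(g)|\geq\lambda\}$, and Taylor's formula shows that it does not depend on the lift. A Frobenius
lift on $T$ gives it a Frobenius structure on $\{|\phi(g)|\geq\lambda^{1/q}\}$. Note that $\lambda$ is the
same for all $\phi$.

\begin{definition}
An \emph{arc} of an $R$-algebra $R'$ is a $k$-homomorphism $\gamma:R'\to\kappa[[u]]$, with $\kappa$
algebraically closed and $\gamma(g)\neq0$. Put $\V_\kappa=\V\otimes_{W(k)}W(\kappa)$. Taking
$T=\V_\kappa[[u]]$, we get a $\nabla$-module $\gamma^*M$ over the Robba ring. The arc is
\emph{unipotent} if this module is unipotent. It is \emph{tame} if it becomes unipotent over
$\kappa[[u^{1/j}]]$ for some $j\geq1$.

A \emph{unipotent chart} is a chart $R'$ over $R$, with boundary the zero locus of $g$, on which $M$ is
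unipotent along every coordinate.
\end{definition}

Because of the Frobenius structure, adjoining $u^{1/p}$ does not affect unipotence of an arc. Each
component $D$ of a divisor $z_i=0$ in a chart has a \emph{generic arc}
$R\to(R/z_i)[[z_i]]\to\overline{k(D)}[[z_i]]$, which is injective. By definition, a chart whose
generic arcs are unipotent is a unipotent chart.

\begin{lemma}\label{lem:chart}
Let $R'$ be a unipotent chart.
\begin{enumerate}[(i)]
\item Every arc of $R'$ is unipotent.
\item On the residue polydisc of a geometric point of $\Spec R'$, with coordinates $w_i$, the module $M$
becomes unipotent on all of $\{|g|\geq\lambda\}$ after adjoining the $w_i^{1/q^j}$ for some $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Propositions \ref{prop:ext} and \ref{prop:disc}, $M$ is unipotent on the part $|g|\geq\mu$ of the
polydisc, for some $\mu<1$. An arc maps into such a polydisc, which gives (i). For (ii), use the
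Frobenius lift $w_i\mapsto w_i^q$. We have $\sigma^{j*}M\simeq M$ on $\{|g|\geq\lambda^{1/q^j}\}$, and
$\lambda^{1/q^j}\geq\mu$ for large $j$.
\end{proof}

\subsection{Comparison of nearby arcs}

\begin{lemma}\label{lem:fiber}
Let $\phi:R\to\kappa[[u,w]]$ send $g$ to a unit times $u^a$, with $a>0$. Let $\pi$ be an element of a
complete extension of $\Frac\V_\kappa$ with $\lambda\leq|\pi|^a<1$, and let $\delta\geq0$. Suppose that
$\phi^*M$ is trivial on the disc $u=\pi$, $|w|<|\pi|^\delta$. Then for each $w_0\in\kappa[[u]]$ of order
$>\delta$, the arcs $w=0$ and $w=w_0$ give isomorphic $\nabla$-modules.
\end{lemma}
\begin{proof}
Embed $\phi^*M$ as a summand of a free module, and let $\sum_lU_l(u)w^l$ be the formal parallel transport
from $w=0$. For a point $\xi$ of the annulus $|\pi|\leq|u|<1$ put
\[
H(\xi)=\max\bigl(0,\ \limsup_l\,l^{-1}\log|U_l|_\xi\bigr).
\]
Thus $\exp(-H(\xi))$ is the radius of the disc over $\xi$ on which $\phi^*M$ is trivial. It is at least
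$|\varpi|$. The Frobenius lift $u\mapsto u^q$, $w\mapsto w^q$ gives $H(\xi)\leq H(\sigma\xi)/q$.
Write $H(r)$ for the value at the Gauss point $|u|=\exp(-r)$. This function is convex and tends to $0$
with $r$, so $H(r)/r$ has a limit $\beta$ as $r\to0$. It suffices to show $\beta\leq\delta$. Indeed, we may then
substitute for $w$ a lift of $w_0$ of the same order. This gives an isomorphism over the Robba ring, which
is horizontal by integrability.

Write $|\pi|=\exp(-r_0)$ and $|\varpi|=\exp(-cr_0)$, and put $r=r_0/q^j$ with $j\geq1$. Let $\pi_j$ be a
preimage of $\pi$ under $\sigma^j$, and let $\xi_j$ be the maximal point of the disc
$|u/\pi_j-1|\leq|\varpi|^{1/q^j}$. The map $\sigma^j$ sends this disc into $|u-\pi|\leq|\varpi|$, where the
fibers of $\phi^*M$ are all isomorphic. Hence $H(\xi_j)\leq\delta r$.

Three segments leave the Gauss point $r$ toward $r/2$, $3r/2$ and $\xi_j$. Their lengths are $r/2$, $r/2$ and
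$cr$. For an analytic function $f$, the function $\log|f|$ is convex on each of them, and the three initial
slopes have nonnegative sum. Applying this to the entries of the $U_l$ gives
\[
(4+c^{-1})H(r)\leq2H(r/2)+2H(3r/2)+c^{-1}H(\xi_j).
\]
Divide by $r$ and let $j\to\infty$. We get $(4+c^{-1})\beta\leq4\beta+c^{-1}\delta$, that is, $\beta\leq\delta$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $\gamma,\gamma'$ be arcs of $R$ which agree modulo $u\,\gamma(g)^b$, where $\gamma(g)$ is not a unit.
Then $\gamma^*M\simeq\gamma'^*M$.
\end{corollary}
\begin{proof}
Let $a$ be the order of $\gamma(g)$. Define $\phi\equiv\gamma\bmod u^{ab}$ by
$\phi(z_i)=\gamma(z_i)+w(\gamma'(z_i)-\gamma(z_i))/u$. At $\pi=\varpi^{1/ab}$ this map is independent of $w$
modulo $\varpi$. Apply Lemma \ref{lem:fiber} with $\delta=0$ and $w_0=u$.
\end{proof}

\section{Semistable reduction in the $K$-valued case}\label{sec:K}

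Put $\Lambda=\bigcup_jk^{1/q^j}[[t]]$, which is $k[[t]]$ if $k$ is perfect. It is a discrete valuation ring with
perfect residue field and $p$-basis $t$. Until Theorem \ref{thm:B} we replace $k$ by its perfect closure,
$K$ by the completion of $\varinjlim_\sigma K$, and $k[[t]]$ by $\Lambda$. Varieties over $\Lambda$ descend to a
finite level, so Theorem \ref{thm:dJ} still applies. Semistable charts are now of kind (b). After a base
extension we keep the names $\Lambda$ and $t$.

\subsection{Good valuations}

\begin{hypothesis}\label{hyp:val}
Let $R$ be a semistable chart of relative dimension $d$ over $\Lambda$, and $M$ an $F$-isocrystal on $R$. Let
$\Omega$ be an algebraic closure of $\Frac R$, and $V\supseteq R$ a valuation ring of $\Omega$.
\end{hypothesis}

\begin{definition}
$V$ is \emph{good} if it contains a finitely generated $R$-algebra all of whose injective arcs are tame.
\end{definition}

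By Theorem \ref{thm:dJ} and the valuative criterion, every finitely generated $R$-subalgebra of $V$ lies in a
semistable chart inside $V$. Its boundary can be taken to be the zero locus of $g$, or of any given nonzero
multiple of $g$. Replacing $R$ by such a chart does not affect goodness.

Arguing as for Theorem \ref{thm:A}, \emph{we may and do assume that $R[1/t]$ is a unipotent chart}. By
Lemma \ref{lem:chart}, every arc on which $t$ is a unit is then unipotent. So the assumption passes to
larger charts.

\begin{lemma}\label{lem:good}
A good valuation ring contains a unipotent chart of finite type over $R$.
\end{lemma}
\begin{proof}
It contains a semistable chart, with boundary $g=0$, whose generic arcs are tame. Adjoin $j$-th roots of
the coordinates, for $j$ sufficiently divisible. These roots are the coordinates of a chart whose generic
arcs are unipotent.
\end{proof}

\subsection{Valuations close to a divisor}
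The next lemma is a form of Dwork's trick.

\begin{lemma}\label{lem:divisor}
Assume that all valuation rings are good in relative dimension $<d$. Suppose that $M$ has a log extension $N$
away from $h$, and that one of the remaining coordinates $z$ is a nonunit of $V$ lying in $\bigcap_jh^jV$.
Then $V$ is good.
\end{lemma}
\begin{proof}
Localize so that $R/z$ is a domain. By Proposition \ref{prop:ext}, Frobenius extends to $N$, and $N_0=N/zN$
defines an $F$-isocrystal on the chart $R/z$. The residue $\Res$ is a horizontal nilpotent endomorphism of
$N_0$. Fix $\mu$ such that $N$ is defined on $|h|\geq\mu$ and its Frobenius on $|h|\geq\mu^{1/q}$.

There is a unique formal isomorphism $U\equiv1\bmod z$ from $N_0[[z]]$ to the $z$-adic completion of $N$
which carries $z\,\partial/\partial z+\Res$ to $\theta$. Its $l$-th coefficient is found by inverting
$l+\mathrm{ad}\Res$. Since $\Res$ is nilpotent, the coefficients grow at most exponentially. So $U$ and
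$U^{-1}$ converge on $\{|h|\geq\mu,\ |z|\leq\epsilon\}$ for some $0<\epsilon<1$. By uniqueness, $U$ commutes
with the other derivations and with Frobenius. Hence $U^{\pm1}$ converge on
$\{|h|\geq\mu^{1/q^j},\ |z|\leq\epsilon^{1/q^j}\}$ for all $j$. If $\mu^{e/q}\leq\epsilon$, these sets cover
\[
\{\mu\leq|h|<1,\ |z|\leq|h|^e\}.
\]

The ring $R/z$ is \'etale over the standard ring in the other coordinates. This is a polynomial ring over $k$
if $z$ divides $t$, and a semistable ring over $\Lambda$ otherwise. As $V$ is henselian, $R/z\to V/zV$ lifts to a
homomorphism $\iota:R/z\to V$ over this ring, and $\iota$ is injective. It factors through a chart
$R'\subseteq V$ of finite type which is unipotent for $N_0$. This follows from Theorem \ref{thm:Ked} if $z$
divides $t$, and from our assumption and Lemma \ref{lem:good} otherwise.

Let $R_1\subseteq V$ be generated by $R$, $R'$, $z/h^e$ and the elements $(\iota(f)-f)/z$, for $f$ in a finite set of
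generators of $R$ over $\Lambda$. Let $\gamma$ be an injective arc of $R_1$. If $\gamma(h)$ is a unit, then $\gamma$
is an arc of the unipotent chart $R[1/h]$. Otherwise $\gamma|_R$ factors through $(R/z)[[z]]$, and its restriction
to the constants is $\gamma\iota$. Then $U$ identifies $\gamma^*M$ with $(\gamma\iota)^*N_0$, with $\Res\,d\log z$ added
to the connection. The kernels of the powers of $\Res$ filter this module, and the graded pieces are
subquotients of the unipotent module $(\gamma\iota)^*N_0$. In both cases $\gamma$ is unipotent.
\end{proof}

If $\bigcap_jt^jV=0$, then $V$ determines a real absolute value on $\Omega$ whose open unit ball is $\sqrt{tV}$. Let
$m(V)$ be the transcendence degree over $k$ of its residue field. We have $m(V)\leq d$.

\begin{proposition}\label{prop:easy}
Assume that all valuation rings are good in relative dimension $<d$. If $\bigcap_jt^jV\neq0$, or if $m(V)=d$, then
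$V$ is good.
\end{proposition}
\begin{proof}
If $t$ is a unit of $V$, use $R[1/t]$. Otherwise $\mathfrak{p}=\bigcap_jt^jV$ is a prime ideal not containing $t$. If it
is nonzero, enlarge the chart so that its boundary contains the zero locus of a nonzero element of
$\mathfrak{p}$. Then some coordinate $z$ lies in $\mathfrak{p}$, and Lemma \ref{lem:divisor} applies with $h=t$.

Let $m(V)=d$. Enlarge $R$ so that it contains lifts of a transcendence basis of the residue field. The absolute
value is then centered at the generic point of a component $D$ of the closed fiber, defined by a coordinate $z$.
By Theorem \ref{thm:LMT}, the generic arc of $D$ becomes unipotent over a finite separable extension
$\kappa[[u]]$ of $\kappa[[z]]$, where $\kappa=\overline{k(D)}$. Approximating an Eisenstein polynomial, we may assume
$z\in\kappa_1[[u]]$ with $\kappa_1$ finite over $k(D)$. Enlarge $\kappa_1$ so that the $p^j$-th roots of the other
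coordinates form a $p$-basis of it, for some $j$. Then $\kappa_1[[u]]$ is a unipotent chart.

The field $\kappa_1((u))$ is finite over the completion $k(D)((z))$ of $\Frac R$. So it embeds in the completion of a
finite extension of $\Frac R$ inside $\Omega$. Here one uses Krasner's lemma for the separable part and roots of the
$p$-basis for the inseparable part. Replace $R$ by a chart in $V$ whose fraction field contains this extension.
The new generic arc factors through $\kappa_1[[u]]$, so it is unipotent by Lemma \ref{lem:chart}. After localizing,
$M$ is therefore unipotent along the new $z$. The product $h$ of the other coordinates has $|h|=1$, while $|z|<1$.
Lemma \ref{lem:divisor} applies again.
\end{proof}

\subsection{The remaining valuations}
Suppose now that $\bigcap_jt^jV=0$ and $m(V)<d$. Choose an algebraically closed field $\Omega_0\subseteq\Omega$ of
transcendence degree $d-1$ over $\Frac\Lambda$ which contains lifts of a transcendence basis of the residue field.
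Then $\Omega_0$ and $\Omega$ have the same residue field. So $V=V_0+\sqrt{tV}$, where $V_0=V\cap\Omega_0$. Let $(C,C^+)$
be the completion of $(\Omega_0,V_0)$.

For a closed disc or annulus we write $\O^+$ for $C^+\langle z\rangle$ or $C^+\langle z,z'\rangle/(zz'-c)$, and likewise
over other valued fields. Its \emph{boundary circles} are $|z|=1$ and, for an annulus, $|z'|=1$. A morphism with image
in the interior respects the rings $\O^+$; we arrange this by shrinking whenever necessary.

The normalization of $R\cdot\Omega_0$ is a smooth curve over $\Omega_0$. The absolute value defines a point $x$ of its
analytification over $C$, and $x$ is not of type 2. Since $R\subseteq V_0+\sqrt{tV}$, on a small disc or annulus $\A$
about $x$ we get
\[
\phi:R\longrightarrow\O^+(\A),\qquad\text{with $\phi(g)$ dividing $t^a$ for some $a$}.
\]
Fix an integer $e>ab$, with $b$ as in Hypothesis \ref{hyp:arcs}. If $x$ is of type 3 or 4, take $e$ so large that the
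radius of $x$ exceeds $|t^e|$. If $x$ is of type 1, shrink $\A$ until $\phi$ is constant modulo $t^e$. Normalize the absolute
value by $|t^e|=|\varpi|$.

For a $k[t]$-algebra $S$, let $S^\natural$ be the $\varpi$-adic completion of
$(W(S^{\rm perf})\otimes_{W(k)}\V)/(\varpi-[t]^e)$. Then
\[
S^\natural/\varpi=S^{\rm perf}/t^e,
\]
and each functor $S\mapsto S^\natural/\varpi^j$ commutes with filtered colimits. If $S$ is a valuation ring and $t$ is a nonzero
nonunit, then $S^\natural$ is the usual untilt \cite[Chapitre 2]{FF}. It is a valuation ring in a complete field of
characteristic $0$, and this field is algebraically closed if $\Frac S$ is. Put $\KK^+=V_0^\natural$ and $\KK=\KK^+[1/p]$.

\begin{lemma}\label{lem:cover}
Assume that every valuation ring $V'\supseteq R$ of $\Omega$ with $m(V')>m(V)$ is good. Then there are a disc or annulus
$\D$ over $\KK$ and a $\Lambda$-homomorphism $\psi:R\to\O^+(\D)/\varpi$, with $\psi(g)$ dividing $t^a$, such that:
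\begin{enumerate}[(a)]
\item $R\to V/t^e$ is the composite of $\psi$ and a $V_0$-homomorphism $\O^+(\D)/\varpi\to V/t^e$;
\item $\psi^*M$ is unipotent on $\D$;
\item each boundary circle of $\D$ has a finite cover by a circle, on which $\psi$ factors through a unipotent chart of
finite type over $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1. Good points near $x$.} Let $\Gamma$ be the skeleton of $\A$ if $\A$ is an annulus, and the segment from $x$ to
the boundary otherwise. Points of type 3 are dense in $\Gamma$, as $|C^\times|$ is countable. For such a point $y$, extend
$|\cdot|_y$ to $\Omega$ and put $V_y=V_0+\{f:|f|_y<1\}$. This is a valuation ring containing $R$.

We claim that the $y$ with $V_y$ good are dense in $\Gamma$. Let points $y_i\in\Gamma$ of type 3 tend to a point $y_0$ of type 2.
Fix a nonprincipal ultrafilter, and let $V'$ consist of the elements which lie in $V_{y_i}$ for almost all $i$. This is a
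valuation ring. Its absolute value is $\lim|\cdot|_{y_i}$, which extends $|\cdot|_{y_0}$. So $m(V')=m(V)+1$, and $V'$ is good.
A finitely generated $R$-subalgebra of $V'$ lies in almost all $V_{y_i}$, and the claim follows.

If $V_y$ is good, it contains a unipotent chart $R'$ of finite type. The normalization of $R'\cdot\Omega_0$ has a point of type 3
above $y$. On a small annulus $\B\to\A$ about this point, $\phi$ factors through a map $R'\to\O^+(\B)$.

\emph{Step 2. Passage to $\KK$.} Let $\A^\natural$ be the disc over $\KK$, or the annulus $zz'=[c]$. Then
$\O^+(\A^\natural)/\varpi=\O^+(\A)/t^e$. Since $|t^a|\geq\lambda$, we get a $\nabla$-module $\phi^*M$ on all of $\A^\natural$. Discs of
radius $>|\varpi|$ over $C$ and over $\KK$ correspond to each other. So points of radius $>|\varpi|$ in $\A$ and $\A^\natural$
correspond, with their types. The Teichm\"uller lifts of the coordinates of $x$ give a $V^\natural$-point of $\A^\natural$. In types 3
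and 4 its image $x^\natural$ is the point corresponding to $x$.

Each map $\B\to\A$ of Step 1 lifts modulo $t^e$ to a map $\B^\natural\to\A^\natural$. If $\A$ is an annulus, write the map as a monomial
times a principal unit, and lift the constants by Teichm\"uller representatives. The interior of $\B^\natural$ maps into a single
residue polydisc of $R'$. By Lemma \ref{lem:chart}(ii), $\phi^*M$ is quasi-unipotent at the point corresponding to $y$.

\emph{Step 3. The cover.} In types 3 and 4, Theorem \ref{thm:ode} now gives a disc or annulus $\D$, \'etale over a neighborhood of
$x^\natural$, on which $\phi^*M$ is unipotent. The $V^\natural$-point lifts to $\D$ because $V^\natural[1/p]$ is algebraically closed. In type 1
the module $\phi^*M$ is trivial, and we take $\D=\A^\natural$. This gives (a) and (b).

Pull back the covers $\B^\natural$ to $\D$. We obtain covers by annuli, on which $\psi$ factors through a unipotent chart, near a dense
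set of points above $\Gamma$. Shrink $\D$ around the $V^\natural$-point so that each boundary circle lies in the image of such a cover.
This gives (c).
\end{proof}

\begin{lemma}\label{lem:spread}
If $\D$ and $\psi$ as in Lemma \ref{lem:cover} exist, then $V$ is good.
\end{lemma}
\begin{proof}
\emph{Step 1. Spreading out.} Modulo $t^e$, the cover of the circle $|z|=1$ can be written
\[
z=f(w)=w^m(1+t^\delta f_1(w)),
\]
where $\delta>0$ lies in $\mathbb{Z}[1/p]$ and $f_1$ is a Laurent polynomial over $V_0/t^e$. The circle $|z'|=1$ is treated in the
same way throughout. All the data in (c), together with $\psi$ and the divisibility of $t^a$ by $\psi(g)$, are defined over $R_0/t^e$ for
a finitely generated $\Lambda$-algebra $R_0\subseteq V_0$ containing $t^\delta$.

Lift $\psi$ to a map $A\to R_0^\natural\langle z^{\pm1}\rangle$, and write the pullback of $M$ as a summand of a free module. Projection to
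this summand, followed by the $l$-th power of $\nabla_{d/dz}$, has the form $\sum_{i\leq l}G_{l,i}\,(d/dz)^i/i!$. Over any complete
field its operator norm on the circle is $\max_i|G_{l,i}|$, and these norms are submultiplicative in $l$. By (b), the spectral
radius over $\KK$ is $\omega=|p|^{1/(p-1)}$. So there are integers $l$ and $j$ such that over $\KK$
\[
\max_i|G_{l,i}|<|\varpi|^j\leq(\omega\,|t|^{-\delta/2})^l.
\]
Divisibility of these $G_{l,i}$ by $\varpi^j$ amounts to finitely many congruences. It therefore holds over $R_0^\natural$ after enlarging
$R_0$. Consequently, after any specialization of $R_0^\natural$ to the valuation ring of a complete field, $M$ is trivial on every open
disc of radius $|t|^{\delta/2}$ in the circle.

\emph{Step 2. Arcs on the boundary.} Let $R_0\to\kappa[[u]]$ send $t$ to a nonzero nonunit. By a point of $\D$ we now mean values
in $\kappa[[u]]$ of its coordinates which satisfy its equation modulo $t^e$. Such a point gives a map $R\to\kappa[[u]]/t^e$, and this
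map lifts to an arc. By Corollary \ref{cor:rigid} and $e>ab$, the pullback of $M$ does not depend on the lift.

We claim that each point $z=z_0\in\kappa[[u]]^\times$ is unipotent. After a purely inseparable extension, $z_0=w_0^m$. The point
$f(w_0)$ lifts to an arc of a unipotent chart, so it is unipotent. It is congruent to $z_0$ modulo $t^\delta$. Lift the family
$z=z_0+w$ to a map $R\to\kappa[[u,w]]$, and take $\pi=[u]\in\kappa[[u]]^\natural$. By Step 1, $M$ is trivial on the disc $u=\pi$,
$|w|<|t|^{\delta/2}$. Lemma \ref{lem:fiber} shows that $z_0$ and $f(w_0)$ give isomorphic modules.

\emph{Step 3. Arcs in the interior.} By (a), there is a finitely generated algebra $R_1\subseteq V$, containing $R$ and $R_0$, such
that $R\to R_1/t^e$ is given by a point of $\D$ with nonzero coordinates in $R_1$. Let $\gamma$ be an injective arc of $R_1$. We must show
that it is tame. We may assume that $\gamma(t)$ is not a unit, so that $\gamma$ is a point of $\D$ as in Step 2. By Step 2 we may also
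assume that its coordinates are nonunits.

If $\D$ is a disc, lift $\psi$ to $R\to\kappa[[u,z]]$. This ring is a chart with coordinates $u$ and $1+z$. Its generic arc lies on the
boundary circle, so the chart is unipotent. By Lemma \ref{lem:chart}, $\gamma$ is unipotent.

If $\D$ is an annulus, write $\gamma(z)\gamma(z')=u^jv(u)$ with $v$ a unit. The substitution
\[
u=x_1x_2,\qquad z=x_1^j,\qquad z'=x_2^j\,v(x_1x_2)
\]
gives a map from $R$ to $\kappa[[x_1,x_2]]/t^e$, which we lift to $\kappa[[x_1,x_2]]$. The two generic arcs of this chart lie on the two
boundary circles, so the chart is unipotent. Over $\kappa[[u^{1/j}]]$, the point $\gamma$ comes from its arc $x_1=\gamma(z)^{1/j}$,
$x_2=u/x_1$. Hence $\gamma$ is tame.
\end{proof}

\subsection{The $K$-valued theorem}

\begin{proposition}\label{prop:all}
Under Hypothesis \ref{hyp:val}, $V$ contains a unipotent chart of finite type over $R$.
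\end{proposition}
\begin{proof}
By Lemma \ref{lem:good} it suffices to show that $V$ is good. We use induction on $d$. Proposition \ref{prop:easy} settles the cases
$\bigcap_jt^jV\neq0$ and $m(V)=d$. The other cases follow from Lemmas \ref{lem:cover} and \ref{lem:spread} by descending induction
on $m(V)$.
\end{proof}

We now return to the original $k$ and $K$.

\begin{theorem}\label{thm:B}
Let $X$ be a $k((t))$-variety, open in a $k[[t]]$-variety $Y$, and let $E$ be a $K$-valued overconvergent $F$-isocrystal on $(X,Y)$. After
base extension there is a projective alteration $f:Y'\to Y$ such that $(Y',f^{-1}(Y-X)_{\rm red})$ is a strictly semistable pair and $f^*E$
extends to a locally free convergent log isocrystal on $Y'^\sharp/\V'$ with nilpotent residues. The variety $Y'$ is quasi-projective over
$k'[[t']]$, and projective if $Y$ is proper.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:dJ} we may assume that $(Y,Y-X)$ is strictly semistable. Base change to $\Lambda$, and let $\Omega$ be an algebraic closure
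of the function field. The valuation rings of $\Omega$ with a center on $Y_\Lambda$ form a quasi-compact space, in which containing a given
finitely generated algebra is an open condition. By Proposition \ref{prop:all}, there are finitely many unipotent charts
$R_i\subseteq\Omega$ such that each of these valuation rings contains one of them.

Compactify each $\Spec R_i$ over $Y_\Lambda$. Let $Y_1$ be the closure of the $\Omega$-point in the fiber product of these compactifications.
Then $Y_1\to Y_\Lambda$ is an alteration. Every point of $Y_1$ is the center of a valuation ring, so $Y_1$ is covered by the preimages of the
$\Spec R_i$. By Lemma \ref{lem:chart}, all arcs of $Y_1$ are unipotent.

Descend $Y_1$ to a finite level, and apply Theorem \ref{thm:dJ} to it and the preimage of $Y-X$. The generic arcs of the resulting $Y'$ have
perfect residue fields, so they factor through $Y_1$ and are unipotent. Theorem \ref{thm:log}(ii) finishes the proof.
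\end{proof}

\begin{thebibliography}{99}
\bibitem{And} Y. Andr\'e, Filtrations de type Hasse--Arf et monodromie $p$-adique,
\emph{Invent. Math.} 148 (2002).
\bibitem{Ber} V. Berkovich, \'Etale cohomology for non-Archimedean analytic spaces,
\emph{Publ. Math. IH\'ES} 78 (1993).
\bibitem{BM} P. Berthelot and W. Messing, Th\'eorie de Dieudonn\'e cristalline III,
in \emph{The Grothendieck Festschrift I}, Birkh\"auser, 1990.
\bibitem{dJ} A. J. de Jong, Smoothness, semi-stability and alterations,
\emph{Publ. Math. IH\'ES} 83 (1996).
\bibitem{DMY} H. Diao, Y. S. Moon and Z. Yao, A $p$-adic monodromy theorem for curves,
arXiv:2609.11106.
\bibitem{Du} H. Du, $p$-adic Hodge theory of de Rham local systems, II: semistable
reduction theorem and monodromy, arXiv:2612.02411.
\bibitem{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en
th\'eorie de Hodge $p$-adique}, Ast\'erisque 406, 2018.
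\bibitem{Har} U. Hartl, Semi-stability and base change, \emph{Arch. Math.} 77 (2001).
\bibitem{Ked04} K. S. Kedlaya, A $p$-adic local monodromy theorem,
\emph{Ann. of Math.} 160 (2004).
\bibitem{Ked06} K. S. Kedlaya, Finiteness of rigid cohomology with coefficients,
\emph{Duke Math. J.} 134 (2006).
\bibitem{Ked07} K. S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, I:
Unipotence and logarithmic extensions, \emph{Compos. Math.} 143 (2007).
\bibitem{Ked08} K. S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, II:
A valuation-theoretic approach, \emph{Compos. Math.} 144 (2008).
\bibitem{Ked09} K. S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, III:
Local semistable reduction at monomial valuations, \emph{Compos. Math.} 145 (2009).
\bibitem{Ked10} K. S. Kedlaya, \emph{$p$-adic Differential Equations},
Cambridge University Press, 2010.
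\bibitem{Ked11} K. S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, IV:
Local semistable reduction at nonmonomial valuations, \emph{Compos. Math.} 147 (2011).
\bibitem{Ked15} K. S. Kedlaya, Local and global structure of connections on nonarchimedean
curves, \emph{Compos. Math.} 151 (2015); corrigendum with A. Shiho, 153 (2017).
\bibitem{Ked22} K. S. Kedlaya, Monodromy representations of $p$-adic differential equations
in families, arXiv:2209.00593.
\bibitem{LP} C. Lazda and A. P\'al, \emph{Rigid Cohomology over Laurent Series Fields},
Springer, 2016.
\bibitem{Liu} Y. Liu, Semistable reduction theorem for overconvergent $F$-isocrystals over
Laurent series fields, arXiv:2604.17799.
\bibitem{Meb} Z. Mebkhout, Analogue $p$-adique du th\'eor\`eme de Turrittin et le
th\'eor\`eme de la monodromie $p$-adique, \emph{Invent. Math.} 148 (2002).
\bibitem{Shi10} A. Shiho, On logarithmic extension of overconvergent isocrystals,
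\emph{Math. Ann.} 348 (2010).
\end{thebibliography}

\end{document}
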